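\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\FP}{FPdim}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\id}{id}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Vect}{\mathsf{Vec}}
\newcommand{\sVec}{\mathsf{sVec}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\uG}{\underline{G}}
\newcommand{\uAut}{\underline{\mathsf{Aut}}^{\mathsf{br}}_\otimes}
\newcommand{\uPic}{\underline{\mathsf{Pic}}}
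\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}

\begin{document}
\title{Anomalous symmetries under anyon condensation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bischoff, Jones, Lu, and Penneys showed that a $G$-crossed braided extension of a non-degenerate braided fusion category descends along the condensation of a $G$-equivariant algebra. We prove a descent theorem which allows any anomaly, any group, and any braided finite tensor category, possibly degenerate or non-semisimple, in any characteristic. The defect sectors which survive are exactly those in the kernel of an explicit homomorphism, and they carry the original anomaly cocycle. When all sectors survive, condensation is a bijection on $G$-crossed braided extensions. For finite groups and non-degenerate categories, the Witt class and the anomaly are complete invariants under symmetric condensation. As an application, for every braided fusion category $\cB$ in characteristic zero with M\"uger center $\cR$, the $\FP(\cR)$-th power of $\cB$ over $\cR$ has a minimal non-degenerate extension. This was known for Tannakian $\cR$.
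\end{abstract}

\tableofcontents

\section{Introduction}

An anomaly is a feature of a global symmetry which no choice of dynamics can remove. For a two-dimensional topological order, it decides whether the symmetry defects fuse consistently, and hence whether the symmetry can be gauged \cite{BBCW}. One therefore expects the same anomaly on both sides of a phase transition which preserves the symmetry. In this article we prove this for transitions driven by anyon condensation, and we determine which defects survive. Our setting includes infinite symmetry groups, the degenerate braidings of fermionic phases, and the non-semisimple categories of logarithmic conformal field theory.

In the usual mathematical description, the anyons form a non-degenerate braided fusion category $\cC$, and a symmetry is a categorical action $\rho:\uG\to\uAut(\cC)$ of a finite group. A consistent theory of defects is a $G$-crossed braided extension $\cF$ of $\cC$. One exists exactly when the anomaly $o_4(\rho)\in H^4(G,\mathbb C^\times)$ is trivial \cite{ENO}. Condensing a connected \'etale algebra $A$ replaces $\cC$ by the category $\cC_A^\loc$ of local modules.

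Bischoff, Jones, Lu, and Penneys \cite{BJLP} showed that a $G$-equivariant structure $\lambda$ on $A$ induces an action $\rho_A$ on $\cC_A^\loc$. Their Theorem B states that \emph{if} $\cF$ exists, then the $g$-local $A$-modules in $\cF$ form a $G$-crossed braided extension of $\cC_A^\loc$, and gauging commutes with condensation. They asked what happens when $\rho$ is anomalous.

Galindo, Lentner, and M\"oller \cite{GLM} later carried out this construction for more general tensor categories, and Wang \cite{Wa} studied its analogue for generalized gauging. Both start from a symmetry which can be gauged. For non-degenerate fusion categories in characteristic zero and finite $G$, the anomalous case is now understood through relative Witt groups. Johnson-Freyd, Ostrik, and Yu \cite{JOY} proved that $\cW(\Rep(G))\cong\cW\oplus H^4(G,\mathbb C^\times)$, following \cite{OY,JR,De}; see also \cite{DHJ}. Without a symmetry, condensation in finite tensor categories was developed by Shimizu and Yadav \cite{SY1,SY2}.

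We work with an arbitrary group $G$ and an arbitrary braided finite tensor category $\cC$ over an algebraically closed field $k$. We call an algebra $A\in\cC$ \emph{condensable} if it is commutative and simple, and we write $A_0$ for its largest transparent subobject. The defects of an anomalous symmetry form a \emph{$\nu$-twisted} $G$-crossed braided extension, in which the pentagon axiom holds up to a $4$-cocycle $\nu$ (Definition \ref{defn:Twisted}).

\begin{thmalpha}\label{thm:A}
Let $\cF$ be a $\nu$-twisted $G$-crossed braided extension of $\cC$, and let $(A,\lambda)$ be a $G$-equivariant condensable algebra in $\cC$. There is a canonical homomorphism $\chi:G\to\Aut_\cC(A_0)$ such that the category $\cE_g$ of $g$-local modules is nonzero if and only if $g$ lies in $K:=\ker\chi$. Moreover, $\cE=\bigoplus_{g\in K}\cE_g$ is a $\nu|_K$-twisted $K$-crossed braided extension of $\cC_A^\loc$, with associated action $\rho_A|_K$.
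\end{thmalpha}

The main point is the existence of $g$-local modules, which we prove in \S\ref{sec:Obstruction}. When $G$ is infinite, there is no finite gauged theory in which to count them. We obtain them instead as images of morphisms between two kinds of induced bimodules. The homomorphism $\chi$ is trivial when $\cC$ is non-degenerate or slightly degenerate, but it can be nontrivial in general (\S\ref{sec:Lost}).

When $\cC$ is degenerate, the action does not determine the defect sectors. The symmetry is then specified by a monoidal functor $\phi:\uG\to\uPic(\cC)$ to the categorical group of invertible module categories. For non-degenerate $\cC$, this is the same as an action. Let $\Ext(\phi)$ be the set of $G$-crossed braided extensions lifting $\phi$, and let $\phi_A$ be the symmetry of $\cC_A^\loc$ given by Theorem \ref{thm:A}.

\begin{thmalpha}\label{thm:B}
Suppose $\chi$ is trivial. Then $o_4(\phi_A)=o_4(\phi)$ in $H^4(G,k^\times)$, and $\cF\mapsto\cE$ is an $H^3(G,k^\times)$-equivariant bijection $\Ext(\phi)\to\Ext(\phi_A)$. If $G$ is finite, then corresponding extensions satisfy $(\cF^G)^\loc_{(A,\lambda)}\simeq\cE^G$.
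\end{thmalpha}

Thus every theory of defects for the condensed symmetry comes from a unique theory of defects for the original one. Since infinite groups are allowed, we also obtain an identity between universal anomaly classes, which covers symmetries given by higher groups (Corollary \ref{cor:Universal}).

It is natural to ask whether anything else is conserved. Call $(\cC_A^\loc,\rho_A)$, and any pair equivariantly equivalent to it, a \emph{symmetric condensation} of $(\cC,\rho)$. Let $\cW^{ns}$ be the Witt group of non-degenerate braided finite tensor categories \cite{SY1,OU}.

\begin{thmalpha}\label{thm:C}
Let a finite group $G$ act on non-degenerate braided finite tensor categories $\cC_1,\cC_2$ by $\rho_1,\rho_2$. The following are equivalent.
\begin{enumerate}[(1)]
\item $(\cC_1,\rho_1)$ and $(\cC_2,\rho_2)$ are symmetric condensations of a common non-degenerate pair.
\item $[\cC_1]=[\cC_2]$ in $\cW^{ns}$, and $o_4(\rho_1)=o_4(\rho_2)$.
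\end{enumerate}
Every element of $\cW^{ns}\oplus H^4(G,k^\times)$ is realized by some pair.
\end{thmalpha}

For finite groups acting on non-degenerate fusion categories in characteristic zero, Theorems \ref{thm:B} and \ref{thm:C} are essentially contained in \cite{ENO,JOY}, and we claim no novelty in that case. We prove Theorems \ref{thm:A}--\ref{thm:C} in \S\ref{sec:Induced} and give examples in \S\ref{sec:Examples}.

Finally, in \S\ref{sec:Fermions} we give an application to fusion categories. A \emph{minimal extension} of a braided fusion category $\cB$ with M\"uger center $\cR$ is a non-degenerate braided fusion category of dimension $\FP(\cB)\FP(\cR)$ containing $\cB$. It describes the result of gauging the bosonic or fermionic symmetry $\cR$.

\begin{thmalpha}\label{thm:D}
Let $\cB$ be a braided fusion category in characteristic zero with M\"uger center $\cR$, and let $n=\FP(\cR)$. Then $\cB^{\boxtimes_\cR n}$ has a minimal extension.
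\end{thmalpha}

By \cite[Prop.~4.1]{JR}, this says that $n$ annihilates the cokernel of $\cW\to\cW(\cR)$. The Tannakian case is due to \cite{JOY}. We prove the super-Tannakian case, with the same bound.

\section{Condensation, defects, and anomalies}

In this section we fix conventions and collect the results we use. The field $k$ is algebraically closed, and its characteristic is arbitrary until \S\ref{sec:Fermions}. We follow \cite{EGNO} for tensor categories. In particular, they are rigid, and tensor subcategories are closed under subquotients. Throughout, $\cC$ is a braided finite tensor category with braiding $\beta$, and $\overline\cC$ is its reverse. An object is \emph{transparent} if it lies in the M\"uger center. We often write $X$ for $\id_X$.

\subsection{Condensation in finite tensor categories}

\begin{fact}[{\cite[\S\S6.1, 6.3, 7.6, 7.12, 7.16]{EGNO}}]\label{fact:Finite}
Let $\cX$ and $\cY$ be finite tensor categories.
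\begin{enumerate}[(1)]
\item Projective objects of $\cX$ are injective.
\item If $\cX\to\cY$ is a fully faithful tensor functor, then $\FP(\cX)\le\FP(\cY)$, with equality only for an equivalence.
\item Module functors out of an exact $\cX$-module category $\cN$ are exact. If $\cN$ is also indecomposable, then $\Fun_\cX(\cN,\cN)$ is a finite tensor category of dimension $\FP(\cX)$.
\end{enumerate}
\end{fact}

Non-degenerate categories $\cC_1,\cC_2$ have the same class in $\cW^{ns}$ if $\cC_1\boxtimes\cZ(\cX_1)\simeq\cC_2\boxtimes\cZ(\cX_2)$ for some finite tensor categories $\cX_1,\cX_2$. A non-degenerate $\cC$ satisfies $\cZ(\cC)\simeq\cC\boxtimes\overline\cC$ canonically \cite{Sh}.

\begin{fact}[\cite{CSZ,SY1,OU,SY2}]\label{fact:Condense}
Let $A\in\cC$ be condensable.
\begin{enumerate}[(1)]
\item The $\cC$-module category $\cC_A$ is exact and indecomposable. Both $\cC_A$ and $\cC_A^\loc$ are finite tensor categories. Every subalgebra of $A$, in particular $A_0$, is condensable.
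\item If $\cC$ is non-degenerate, then so is $\cC_A^\loc$. It has the same Witt class as $\cC$ and has dimension $\FP(\cC)/\FP(A)^2$.
\item If $I$ is right adjoint to the forgetful functor $\cZ(\cX)\to\cX$ of a finite tensor category, then $I(1)$ is condensable and $\cZ(\cX)_{I(1)}^\loc\simeq\Vect$.
\end{enumerate}
For fusion categories in characteristic zero, condensable means connected \'etale.
\end{fact}

\begin{nota}
For an action $\rho:\uG\to\uAut(\cC)$, we write $g$ for $\rho(g)$, $\psi^g$ for its tensorator, and $\mu_{g,h}:g\circ h\to gh$ for the tensorator of $\rho$. We take actions to be strictly unital. A \emph{$G$-equivariant structure} on $A$ is a family of algebra isomorphisms $\lambda^g:g(A)\to A$ with $\lambda^{gh}\circ\mu^A_{g,h}=\lambda^g\circ g(\lambda^h)$.

As in \cite{BJLP}, $\uAut(\cC|A)$ denotes the categorical group of braided autoequivalences $\alpha$ equipped with an algebra isomorphism $\alpha(A)\to A$. A pair $(\rho,\lambda)$ is a monoidal functor $\uG\to\uAut(\cC|A)$. Forgetting the isomorphism, and transporting modules along it, give monoidal functors
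\[
\uAut(\cC)\xleftarrow{\ F\ }\uAut(\cC|A)\xrightarrow{\ F_A\ }\uAut(\cC_A^\loc).
\]
The resulting action $\rho_A$ sends a module $(N,r_N)$ to $g(N)$ with
\begin{equation}\label{eq:Transport}
r_{g(N)}=g(r_N)\circ\psi^g_{N,A}\circ(g(N)\otimes(\lambda^g)^{-1}).
\end{equation}
\end{nota}

\subsection{Twisted $G$-crossed braided extensions}

The next definition packages the obstruction theory of \cite[\S8]{ENO}. It is a crossed braided version of the $G$-quasi-monoidal categories of \cite{JOY}. All group cochains are normalized and take values in $k^\times$.

\begin{defn}\label{defn:Twisted}
Let $\nu$ be a $4$-cocycle on $G$. A \emph{$\nu$-twisted $G$-crossed braided extension} of $\cC$ is a direct sum $\cF=\bigoplus_{g\in G}\cF_g$ of nonzero finite abelian categories, with $\cF_e=\cC$, together with the following data extending those of $\cC$:
\begin{itemize}
\item a bilinear biexact product $\cF_g\times\cF_h\to\cF_{gh}$, with unitors and an associator, such that the triangle commutes and the pentagon for objects of degrees $g_1,\dots,g_4$ commutes up to the scalar $\nu(g_1,\dots,g_4)$;
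\item natural isomorphisms $\beta_{c,X}:c\otimes X\to X\otimes c$ for $c\in\cC$ and $X\in\cF$, satisfying both hexagon axioms.
\end{itemize}
Multiplying the associator by a $3$-cochain $b$ gives such data $\cF^b$ with cocycle $\nu\cdot db$. Let $p:\Gamma\to G$ be a homomorphism from a free group, and set $p^*\cF=\bigoplus_{\gamma\in\Gamma}\cF_{p(\gamma)}$. Since $H^4(\Gamma,k^\times)=0$, there is a $b$ for which $(p^*\cF)^b$ is monoidal. We call this category an \emph{untwisting} of $\cF$, and we require every untwisting to be rigid.
\end{defn}

Rescaling by $b$ does not change any associator with an argument in $\cC$.

\begin{fact}[{\cite[\S\S5--8]{ENO}, \cite{DN13}, \cite[\S8]{DN21}}]\label{fact:ENO}
Let $\cF$ be a $\nu$-twisted extension of $\cC$.
\begin{enumerate}[(1)]
\item The assignment $g\mapsto\cF_g$ is a monoidal functor $\phi_\cF:\uG\to\uPic(\cC)$. Every monoidal functor $\phi:\uG\to\uPic(\cC)$ arises in this way, and $o_4(\phi):=[\nu]$ depends only on $\phi$.
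\item Fix $g\in G$ and $Y,Y'\in\cF$. A family $t_X:Y\otimes X\to Y'\otimes X$ which is natural in $X\in\cF_g$ and satisfies $t_{X\otimes c}=t_X\otimes c$ for $c\in\cC$ equals $u\otimes X$ for a unique $u:Y\to Y'$.
\item There are an action $\rho:\uG\to\uAut(\cC)$ and natural isomorphisms $\beta_{X,c}:X\otimes c\to g(c)\otimes X$, for $X\in\cF_g$, which extend the braiding and are multiplicative in both variables. They are unique up to unique isomorphism. If $\nu=1$, they extend uniquely to a $G$-crossed braided structure on $\cF$ in the usual sense.
\item Let $\Ext(\phi)$ be the set of equivalence classes of $G$-crossed braided extensions $\cF'$ equipped with an isomorphism $\phi_{\cF'}\cong\phi$. Then $b\mapsto\cF^b$ induces a bijection
\[
\{b:\nu\cdot db=1\}/\{\text{coboundaries}\}\longrightarrow\Ext(\phi_\cF).
\]
\item If $\cC$ is non-degenerate, then $\phi\mapsto\rho$ is given by an equivalence $\uPic(\cC)\simeq\uAut(\cC)$. In this case we write $o_4(\rho)$ for $o_4(\phi)$.
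\end{enumerate}
\end{fact}

\begin{rem}
These references take $G$ to be finite. Apart from formal coherence arguments, the correspondence rests on two points, both of which hold for any group and can be checked in an untwisting. First, for $0\ne X\in\cF_g$, the functor $-\otimes X^*$ is an exact faithful right adjoint. By monadicity, $\cF_{hg}\simeq(\cF_h)_{X\otimes X^*}\simeq\cF_h\boxtimes_\cC\cF_g$, so the components are invertible. Second, a monoidal category assembled from invertible module categories is rigid. Indeed, for $X\in\cF_g$ the module functor $X\otimes-:\cC\to\cF_g$ has exact adjoints on both sides by Fact \ref{fact:Finite}(3). Applying $-\boxtimes_\cC\cF$ gives both $\cF$-module adjoints of $X\otimes-:\cF\to\cF$, and hence both duals of $X$.
\end{rem}

If $\cF$ and $\cF'$ are twisted by $\nu$ and $\nu'$, then $\bigoplus_g\cF_g\boxtimes\cF'_g$ is twisted by $\nu\nu'$. Hence
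\begin{equation}\label{eq:Additive}
o_4(\rho\boxtimes\rho')=o_4(\rho)\,o_4(\rho').
\end{equation}

\section{Obstruction for $g$-local modules}\label{sec:Obstruction}

In this section $G$ is any group, $\cF$ is an extension of $\cC$ with $\nu=1$, and $(A,m,i,\lambda)$ is a $G$-equivariant condensable algebra. We suppress associators. We determine the $g\in G$ for which nonzero $g$-local modules exist.

\subsection{The homomorphism associated to an equivariant algebra}

For $X\in\cF_g$, define two isomorphisms $A\otimes X\to X\otimes A$ by
\[
\sigma^+_X:=\beta_{A,X},\qquad \sigma^-_X:=\bigl((\lambda^g\otimes X)\circ\beta_{X,A}\bigr)^{-1}.
\]
Each is a half-braiding which makes $A$ a commutative algebra in $\cZ(\cF)$. For $\sigma^-$, multiplicativity in $X$ is the equivariance of $\lambda$, and compatibility with $m$ holds because $\lambda^g$ is an algebra map.

\begin{defn}[{\cite[\S4.3]{BJLP}}]
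A module $(M,r)\in(\cF_g)_A$ is \emph{$g$-local} if $r\circ\sigma^+_M=r\circ\sigma^-_M$. These modules form the category $\cE_g$.
\end{defn}

\begin{lem}\label{lem:Chi}
There is a unique homomorphism $\chi:G\to\Aut_\cC(A_0)$ to the group of algebra automorphisms of $A_0$ such that
\begin{equation}\label{eq:Chi}
\sigma^+_X=\sigma^-_X\circ(\chi(g)\otimes X)\quad\text{on }A_0\otimes X,\qquad\text{for all }X\in\cF_g.
\end{equation}
\end{lem}
\begin{proof}
Braided autoequivalences preserve transparency, so $\lambda^g$ maps $g(A_0)$ onto $A_0$. Hence both half-braidings restrict to $A_0$. Let $t_X$ be the automorphism $(\sigma^-_X)^{-1}\sigma^+_X$ of $A_0\otimes X$. For $c\in\cC$, we have $\sigma^+_c=\sigma^-_c$ on $A_0\otimes c$, so $t_{X\otimes c}=t_X\otimes c$. Fact \ref{fact:ENO}(2) gives a unique automorphism $\chi(g)$ satisfying \eqref{eq:Chi}. It is an algebra map because both half-braidings are compatible with $m$ and $i$. Finally, let $X\in\cF_g$ and $Y\in\cF_h$. Naturality of $\beta_{-,X}$ lets us move $\chi(h)$ past $\sigma^+_X$, so
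\[
\sigma^+_{X\otimes Y}=(X\otimes\sigma^-_Y)(\sigma^+_X\otimes Y)(\chi(h)\otimes X\otimes Y)=\sigma^-_{X\otimes Y}\circ(\chi(g)\chi(h)\otimes X\otimes Y).\qedhere
\]
\end{proof}

\subsection{Two subcategories of bimodules}

Let $\cT=\bigoplus_g\cT_g$ be the category of $A$-$A$ bimodules $(M,\ell,r)$ in $\cF$, with product $\otimes_A$. Let $\cT^\pm\subset\cT$ be the full subcategory defined by $\ell=r\circ\sigma^\pm_M$. Forgetting $\ell$ identifies each of $\cT^+$ and $\cT^-$ with $\cF_A$, and
\begin{equation}\label{eq:Intersection}
\cE_g=\cT^+_g\cap\cT^-_g.
\end{equation}
The free module $X\otimes A$, regarded as an object of $\cT^\pm$, is denoted $\alpha^\pm(X)$. As for any commutative central algebra, $\cT^\pm$ is closed under $\otimes_A$, and $\alpha^\pm:\cF\to\cT$ is monoidal. These are the $\alpha$-inductions of \cite{BEK}; a twisted version for conformal nets appears in \cite{No}.

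\begin{lem}\label{lem:Rigid}
$\cT$ is a tensor category, and $\cT^+$ and $\cT^-$ are tensor subcategories.
\end{lem}
\begin{proof}
We first check that $(\cF_g)_A$ is an exact $\cC$-module category. Let $P\in\cC$ be projective, let $M\in(\cF_g)_A$, and choose $0\ne X\in\cF_{g^{-1}}$. The module $X\otimes P\otimes M\cong P\otimes(X\otimes M)$ is projective, since $\cC_A$ is exact. The functor $X^*\otimes-$ has an exact right adjoint, so $X^*\otimes X\otimes P\otimes M$ is projective as well. The epimorphism $X^*\otimes X\otimes P\to P$ splits, and therefore $P\otimes M$ is projective.

The assignment $M\mapsto-\otimes_AM$ identifies bimodules with right exact $\cF$-module endofunctors of $\cF_A$. For homogeneous $M$, this functor is a direct sum of $\cC$-module functors between the exact categories $(\cF_g)_A$. By Fact \ref{fact:Finite}(3), it is exact and has exact adjoints on both sides. These are $\cF$-module adjoints because $\cF$ is rigid. Hence $\cT$ is rigid. Its unit $A$ is simple by assumption.

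The condition $\ell=r\circ\sigma^\pm$ passes to direct sums and subquotients. Each $M\in\cT^\pm$ is a quotient of $\alpha^\pm(X)$ for some $X$, so its duals embed in $\alpha^\pm(X^*)$ and $\alpha^\pm({}^*X)$. Thus $\cT^\pm$ is closed under duals.
\end{proof}

Let $\cT^0\subset\cT$ be the full subcategory of bimodules for which $\ell=r\circ\sigma^+_M$ holds on $A_0\otimes M$. It contains $\cT^+$ and is closed under $\otimes_A$. The next proposition extends the generating property of $\alpha$-induction, proved in \cite{BEK} for non-degenerate unitary braidings. For fusion categories, compare \cite[Thm.~3.12]{DNO}.

\begin{prop}\label{prop:Generate}
Every object of $\cT^0_e$ is a quotient of $U\otimes_AV$ for some $U\in\cT^+_e$ and $V\in\cT^-_e$.
\end{prop}
\begin{proof}
We first reduce to the case $A_0=1$. By Fact \ref{fact:Condense}(1), $\cC_{A_0}=\cC_{A_0}^\loc$ is a braided finite tensor category, and $A$ is a condensable algebra in it. The $A$-$A$ bimodules in $\cC_{A_0}$ form the category $\cT_e^0$, with the same subcategories $\cT_e^\pm$. The double braiding of an $A_0$-module $T$ with a free module $x\otimes A_0$ is its double braiding with $x$ in $\cC$. So a transparent subobject of $A$ in $\cC_{A_0}$ lies in the unit object $A_0$. We may thus replace $\cC$ by $\cC_{A_0}$, and assume $A_0=1$ and $\cT^0_e=\cT_e$.

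Let $\cS\subset\cT_e$ consist of the subquotients of the objects $\alpha^+(x)\otimes_A\alpha^-(y)$ with $x,y\in\cC$. For every $M\in\cT_e$, the composite
\[
M\otimes_A\alpha^+(x)\cong M\otimes x\xrightarrow{\beta_{M,x}}x\otimes M\cong\alpha^+(x)\otimes_AM
\]
is an isomorphism of bimodules, by naturality of $\beta_{-,x}$ with respect to $\ell$ and $r$. Hence $\cS$ is a tensor subcategory. It contains $\cT_e^+$ and $\cT_e^-$.

Regard $\cN:=\cC_A$ as a right $\cS$-module category under $\otimes_A$. It is indecomposable, since it restricts to the regular module of $\cT_e^+\simeq\cC_A$. It is also exact. To see this, let $P$ be projective in $\cS$, and let $Q\to1$ be a projective cover in $\cC$. The epimorphism $P\otimes_A\alpha^+(Q)\to P$ splits, so $N\otimes_AP$ is a summand of $(N\otimes_AP)\otimes_A\alpha^+(Q)$ for each $N\in\cN$. This last object is projective, being a product in the tensor category $\cC_A$ with the projective object $Q\otimes A$.

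We claim that the tensor functor
\[
\Phi:\cC\to\Fun_\cS(\cN,\cN),\qquad c\mapsto c\otimes-
\]
is fully faithful. It is faithful, and by rigidity it is enough to show that every morphism $\eta:\Phi(c)\to\Phi(1)$ comes from $\cC$. Write $\eta_A=m\circ(f\otimes A)$ with $f:c\to A$. Since $\eta$ is a transformation of $\cS$-module functors, its component at the right module underlying $M\in\cS$ is
\begin{equation}\label{eq:Eta}
\eta_M=\eta_A\otimes_AM=\ell_M\circ(f\otimes M).
\end{equation}
The bimodules $\alpha^+(x)$ and $\alpha^-(x)$ have the same underlying right module. Apply \eqref{eq:Eta} to both, and precompose with $c\otimes x\otimes i$. This gives
\[
\beta_{A,x}\circ(f\otimes x)=\beta_{x,A}^{-1}\circ(f\otimes x)\qquad\text{for all }x\in\cC.
\]
So the image of $f$ is transparent, and $f=i\circ f_0$ for some $f_0:c\to1$. Every right module underlies an object of $\cT_e^+$, so \eqref{eq:Eta} shows that $\eta=\Phi(f_0)$. This proves the claim.

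Fact \ref{fact:Finite} now gives
\[
\FP(\cC)\le\FP(\Fun_\cS(\cN,\cN))=\FP(\cS)\le\FP(\cT_e)=\FP(\cC),
\]
and so $\cS=\cT_e$. Thus each projective object of $\cT_e$ is a subquotient of some $\alpha^+(x)\otimes_A\alpha^-(y)$. Being also injective, it is a direct summand. Every object of $\cT_e$ is a quotient of a projective one, which finishes the proof.
\end{proof}

\subsection{Existence of $g$-local modules}

We can now prove the main result of this section.

\begin{thm}\label{thm:Support}
$\cE_g\neq0$ if and only if $\chi(g)=\id_{A_0}$.
\end{thm}
\begin{proof}
Suppose $0\ne M\in\cE_g$. By \eqref{eq:Chi}, on $A_0\otimes M$ we have
\[
\ell=r\circ\sigma_M^+=r\circ\sigma^-_M\circ(\chi(g)\otimes M)=\ell\circ(\chi(g)\otimes M).
\]
The algebra map $A\to M\otimes M^*$ corresponding to $\ell$ is injective, because $A$ is simple. Hence $\chi(g)=\id$.

Conversely, suppose $\chi(g)=\id$, and choose $0\ne X\in\cF_g$. By \eqref{eq:Chi}, $\alpha^-(X)$ lies in $\cT^0$. Thus
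\[
W:=\alpha^+({}^*X)\otimes_A\alpha^-(X)
\]
lies in $\cT_e^0$, and it is nonzero by Lemma \ref{lem:Rigid}. Proposition \ref{prop:Generate} gives an epimorphism $U\otimes_AV\to W$ with $U\in\cT_e^+$ and $V\in\cT_e^-$. By duality in $\cT$, it corresponds to a nonzero morphism
\[
\alpha^+(X)\otimes_AU\longrightarrow\alpha^-(X)\otimes_AV^*.
\]
The source lies in $\cT^+_g$ and the target in $\cT^-_g$. The image therefore lies in both, so it is a nonzero object of $\cE_g$ by \eqref{eq:Intersection}.
\end{proof}

\section{Equivariant algebras and induced extensions}\label{sec:Induced}

We proceed in three stages. In \S\ref{sec:Descent} we condense a twisted extension. In \S\ref{sec:Matching} we compare the anomalies and extensions of the two phases. In \S\ref{sec:Parents} we construct a common parent for two phases with the same invariants.

\subsection{The induced twisted extension}\label{sec:Descent}

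Assume for the moment that $\nu=1$. By Lemma \ref{lem:Rigid} and \eqref{eq:Intersection}, $\cE=\bigoplus_g\cE_g$ is a tensor subcategory of $\cT$. Formula \eqref{eq:Transport} defines an action of $G$ on $\cE$. Indeed, $g$ preserves the crossed braiding, and $\lambda^g\circ g(\lambda^h)=\lambda^{ghg^{-1}}\circ(ghg^{-1})(\lambda^g)$ up to the tensorators $\mu$, so $g$ maps $\cE_h$ to $\cE_{ghg^{-1}}$.

The following lemma is from \cite[\S4.3]{BJLP} and \cite{GLM}. We include a proof which uses no separability.

\begin{lem}\label{lem:Braiding}
Suppose $\nu=1$. For $M\in\cE_g$ and $N\in\cE$, the crossed braiding $\beta_{M,N}$ induces an isomorphism $M\otimes_AN\to g(N)\otimes_AM$ in $\cE$.
\end{lem}
\begin{proof}
Consider the isomorphism
\[
J:=(g(N)\otimes(\sigma^-_M)^{-1})(\beta_{M,N}\otimes A)(M\otimes\sigma_N^+):M\otimes A\otimes N\to g(N)\otimes A\otimes M.
\]
We have $\ell_N=r_N\sigma_N^+$ and $\ell_M=r_M\sigma_M^-$. Together with \eqref{eq:Transport}, naturality and multiplicativity of $\beta$ give
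\[
\beta_{M,N}(M\otimes\ell_N)=(r_{g(N)}\otimes M)J,\qquad \beta_{M,N}(r_M\otimes N)=(g(N)\otimes\ell_M)J.
\]
So $\beta_{M,N}$ induces an isomorphism of coequalizers. If $q$ is the projection onto $g(N)\otimes_AM$, the first equation also gives $q\beta_{M,N}(M\otimes r_N)=q(g(N)\otimes r_M)(\beta_{M,N}\otimes A)$. Hence the induced map is $A$-linear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Now let $\nu$ be arbitrary. The definitions of $\sigma^\pm$, of $\cE_g$, and of the bimodule $M\otimes_AN$ only involve associators with an argument in $\cC$. They therefore make sense in $\cF$ and agree with those in any untwisting.

Choose an untwisting $(p^*\cF)^b$ with $p:\Gamma\to G$ surjective. The automorphism $\chi(\gamma)$ defined by \eqref{eq:Chi} depends only on $p(\gamma)$, so Lemma \ref{lem:Chi} gives a homomorphism on $G$. By Theorem \ref{thm:Support}, $\cE_g\ne0$ exactly when $g\in K$. Each $\cE_g$ is finite, being closed under sums and subquotients in $(\cF_g)_A$. By Lemma \ref{lem:Rigid}, $\otimes_A$ is a biexact product $\cE_g\times\cE_h\to\cE_{gh}$.

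On homogeneous objects, the associator of $\cF$ is a scalar multiple of that of $(p^*\cF)^b$. Hence it descends to an isomorphism $(M\otimes_AN)\otimes_AP\to M\otimes_A(N\otimes_AP)$ in $\cE$. The five bracketings of a fourfold product over $A$ are quotients of the five bracketings of the product in $\cF$, and the quotient maps commute with the edges of the two pentagons. So the pentagon of $\cE$ commutes up to the same scalar $\nu$.

The triangle axiom and the isomorphisms $\beta_{d,M}$, for $d\in\cC_A^\loc$, are inherited from the untwisting, using Lemma \ref{lem:Braiding}. The hexagon axioms pass to quotients. An untwisting of $\cE$ along $\Gamma'\to K$ consists of the $\gamma$-local modules, $\gamma\in\Gamma'$, in the corresponding untwisting of $\cF$, so it is rigid by Lemma \ref{lem:Rigid}. Thus $\cE$ is a $\nu|_K$-twisted extension of $\cE_e=\cC_A^\loc$.

Finally, Lemma \ref{lem:Braiding} gives isomorphisms $M\otimes_Ad\to\rho_A(g)(d)\otimes_AM$ for $M\in\cE_g$. They are multiplicative in both variables because the $\beta_{M,d}$ are. By the uniqueness in Fact \ref{fact:ENO}(3), the associated action is $\rho_A|_K$.
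\end{proof}

\subsection{Anomaly matching}\label{sec:Matching}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Choose a $\nu$-twisted extension $\cF$ with $\phi_\cF=\phi$, and let $\cE$ be as in Theorem \ref{thm:A}, so that $\phi_A=\phi_\cE$. Since $K=G$, we get $o_4(\phi_A)=[\nu]=o_4(\phi)$.

The associator of $\cE$ is induced by that of $\cF$, so our construction sends $\cF^b$ to $\cE^b$. By Fact \ref{fact:ENO}(4), both $\Ext(\phi)$ and $\Ext(\phi_A)$ are identified with the set of solutions of $\nu\cdot db=1$ modulo coboundaries. Under these identifications, condensation is the identity map.

For the last statement, take $\nu=1$ and $G$ finite, and argue as in \cite[\S4.3]{BJLP}. The double braiding of $(A,\lambda)$ with an object $M=\bigoplus_gM_g$ of $\cF^G$ is $\bigoplus_g(\sigma^-_{M_g})^{-1}\sigma^+_{M_g}$. So $(\cF^G)^\loc_{(A,\lambda)}$ and $\cE^G$ both consist of the equivariant $A$-modules with $M_g\in\cE_g$ for all $g$. On both, the product is $\otimes_A$, and the braiding is induced by $\beta$ followed by the equivariant structure.
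\end{proof}

For non-degenerate $\cC$, the anomaly $o_4(\rho)$ is the pullback of a universal class $o_\cC\in H^4(B\uAut(\cC),k^\times)$, namely the last Postnikov invariant of the classifying space of invertible $\cC$-module categories \cite[\S7]{ENO}.

\begin{cor}\label{cor:Universal}
If $\cC$ is non-degenerate and $A$ is condensable, then
\[
F^*o_\cC=F_A^*\,o_{\cC_A^\loc}\quad\text{in }H^4(B\uAut(\cC|A),k^\times).
\]
\end{cor}
\begin{proof}
By the Kan--Thurston theorem \cite{KT}, there are a discrete group $G$, in general infinite, and a map $BG\to B\uAut(\cC|A)$ inducing an isomorphism on cohomology. This map classifies a pair $(\rho,\lambda)$. The two classes pull back to $o_4(\rho)$ and $o_4(\rho_A)$, which agree by Theorem \ref{thm:B}.
\end{proof}

\subsection{Common parent phases}\label{sec:Parents}

In this subsection $G$ is finite. An action of $G$ on a finite tensor category $\cX$ induces one on $\cZ(\cX)$ for which the forgetful functor is equivariant. Hence the algebra $I(1)$ of Fact \ref{fact:Condense}(3) is equivariant. For a non-degenerate pair $(\cC,\rho)$, the functor $c\mapsto c\boxtimes I(1)$ is then an equivariant braided equivalence
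\begin{equation}\label{eq:Stabilize}
\cC\simeq(\cC\boxtimes\cZ(\cX))^\loc_{1\boxtimes I(1)},
\end{equation}
since it is fully faithful and the dimensions agree.

For fusion categories, the factorization in the next lemma is a case of \cite[Cor.~3.30]{DMNO}. We need to keep track of the symmetry.

\begin{lem}\label{lem:Center}
Let $\cF$ be a $G$-crossed braided extension of a non-degenerate $\cC$. There is an equivariant braided equivalence $\cZ(\cF)\simeq\cC\boxtimes\cU$, where $\cU$ is non-degenerate and carries the trivial action.
\end{lem}
\begin{proof}
The functor $c\mapsto(c,\beta_{c,-})$ is an equivariant braided embedding $\cC\to\cZ(\cF)$. Let $\cU$ be the centralizer of its image. Since $\cC$ and $\cZ(\cF)$ are non-degenerate, so is $\cU$, and the tensor product is an equivalence $\cC\boxtimes\cU\to\cZ(\cF)$ \cite[Thm.~4.17]{LW}. The subcategory $\cU$ is $G$-stable, so this equivalence is equivariant.

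An object of $\cU$ is an object $Y\in\cF$ with a half-braiding $e_X:Y\otimes X\to X\otimes Y$ such that $e_c=\beta_{c,Y}^{-1}$ for $c\in\cC$. For $X\in\cF_g$, put $t_X:=\beta_{X,Y}\circ e_X:Y\otimes X\to g(Y)\otimes X$. Then $t_{X\otimes c}=t_X\otimes c$. By Fact \ref{fact:ENO}(2), $t_X=u_g^{-1}\otimes X$ for a unique isomorphism $u_g:g(Y)\to Y$. Multiplicativity of $e$ says exactly that $u_{gh}\circ\mu^Y_{g,h}=u_g\circ g(u_h)$. This identifies $\cU$ with $\cF^G$ as a tensor category.

Under this identification, and suppressing $\mu$, the element $g$ sends $(Y,u)$ to $g(Y)$ with the structure $u'_h=g(u_{g^{-1}hg})$. Since $u_g\circ u'_h=u_{hg}=u_h\circ h(u_g)$, the map $u_g$ is an isomorphism $g(Y,u)\to(Y,u)$ in $\cU$. These isomorphisms are natural, monoidal, and multiplicative in $g$, so they trivialize the action.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
That (1) implies (2) follows from Fact \ref{fact:Condense}(2) and Theorem \ref{thm:B}.

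Assume (2). The category $\cC_1\boxtimes\overline{\cC_1}\simeq\cZ(\cC_1)$ condenses symmetrically to $\Vect$, so its anomaly is trivial by Theorem \ref{thm:B}. By \eqref{eq:Additive}, the diagonal action on $\overline{\cC_1}\boxtimes\cC_2$ has anomaly $o_4(\rho_1)^{-1}o_4(\rho_2)=1$. Choose a $G$-crossed braided extension $\cF$ for this action. Lemma \ref{lem:Center} gives $\cZ(\cF)\simeq\overline{\cC_1}\boxtimes\cC_2\boxtimes\cU$, with the trivial action on $\cU$.

Since $[\cC_1]=[\cC_2]$, the Witt class of $\cU$ is trivial. Choose finite tensor categories $\cX_1,\cX_2$ with $\cU\boxtimes\cZ(\cX_1)\simeq\cZ(\cX_2)$, and let $G$ act trivially on them. We obtain equivariant braided equivalences
\[
\cC_1\boxtimes\cZ(\cF\boxtimes\cX_1)\simeq\cC_1\boxtimes\overline{\cC_1}\boxtimes\cC_2\boxtimes\cU\boxtimes\cZ(\cX_1)\simeq\cC_2\boxtimes\cZ(\cC_1\boxtimes\cX_2).
\]
By \eqref{eq:Stabilize}, this category condenses symmetrically to both $\cC_1$ and $\cC_2$.

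Proposition \ref{prop:Realize} below realizes each class in $H^4(G,k^\times)$ on a Drinfeld center. Taking the product with a category carrying the trivial action then realizes any Witt class as well.
\end{proof}

\section{Examples}\label{sec:Examples}

We first show that the homomorphism $\chi$ can be nontrivial. We then treat algebras with no equivariant structure, and finally we realize every anomaly of a finite group.

\subsection{Defect sectors which do not survive}\label{sec:Lost}

Let $N$ be a finite group, let $A$ be the algebra of functions on $N$ in $\cC=\Rep(N)$, and let $\cF=\cC\boxtimes\Vect(G)$. The action on $\cC$ is trivial, so an equivariant structure is a homomorphism $\lambda:G\to\Aut_\cC(A)\cong N$. Here $A_0=A$, and \eqref{eq:Chi} gives $\chi=\lambda$. Thus every normal subgroup of finite index in $G$ occurs as $K$.

In contrast, suppose $\cC$ is non-degenerate or \emph{slightly degenerate}, that is, its M\"uger center is $\Vect$ or $\sVec$. The only simple commutative algebra in either category is the unit, since the odd part generates a nilpotent ideal. So $A_0=1$, and all sectors survive.

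\subsection{Non-split exact sequences}

Let $\cC$ be non-degenerate, and suppose only that $g(A)\cong A$ as algebras for all $g\in G$. The pairs $(g,\lambda)$, where $\lambda:g(A)\to A$ is an algebra isomorphism, form a group $E$ under $(g,\lambda)(h,\kappa)=(gh,\lambda\circ g(\kappa)\circ(\mu^A_{g,h})^{-1})$. The exact sequence
\[
1\to\Aut_\cC(A)\to E\xrightarrow{\ \pi\ }G\to1
\]
is the one studied for fusion categories in \cite[\S3]{BJLP}. The algebra $A$ is tautologically $E$-equivariant. So $E$ acts on $\cC_A^\loc$ with anomaly $\pi^*o_4(\rho)$, whether or not the sequence splits.

If $\cC_A^\loc\simeq\Vect$, it follows that $\pi^*o_4(\rho)$ is trivial. In that case $o_4(\rho)$ restricts trivially to every subgroup $H$ over which the sequence splits. By the transfer, an unbroken subgroup of finite index has index divisible by the order of $o_4(\rho)$.

\subsection{Universal example from a $4$-cocycle}

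We add an anomaly to the universal example of \cite[\S5.4]{BJLP}. The construction combines the relative centers of \cite{GNN} with the symmetry extension method of \cite{WWW}. In characteristic zero the conclusion is known; see \cite{JOY}.

\begin{prop}\label{prop:Realize}
For finite $G$, every class in $H^4(G,k^\times)$ is the anomaly of an action on $\cZ(\Vect(N,w))$ for some finite group $N$ and $3$-cocycle $w$.
\end{prop}
\begin{proof}
The quotient of $k^\times$ by its torsion is uniquely divisible, so the class has a representative $\nu$ with values in a finite subgroup. Write $G$ as a quotient of a free profinite group. Such a group has cohomological dimension at most one, so $\nu$ becomes a coboundary on one of its finite quotients. We obtain a surjection of finite groups $\pi:E\to G$ and a $3$-cochain $w$ on $E$ with $dw=\pi^*\nu$. Let $N=\ker\pi$.

Let $\cV$ be the category of $E$-graded vector spaces with associator $w$, graded by $G$ through $\pi$. Its pentagon commutes up to $\nu$, and $\cV_e=\Vect(N,w|_N)$. Let $\cF_g$ be the category of objects $X\in\cV_g$ with a half-braiding $e_x:x\otimes X\to X\otimes x$ for $x\in\cV_e$. This is the equivariantization of $\cV_g$ under conjugation by $N$, so it is finite and nonzero.

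Pentagons with an argument in $\cV_e$ commute. Hence the product and associator of $\cV$ lift to $\cF=\bigoplus_g\cF_g$, just as for a Drinfeld center. Setting $\beta_{c,X}:=e_c$ gives the remaining data of Definition \ref{defn:Twisted}. Each untwisting of $\cF$ is a relative center of a pointed tensor category, so it is rigid. Thus $\cF$ is a $\nu$-twisted extension of $\cF_e=\cZ(\cV_e)$.
\end{proof}

\section{Application to fermionic symmetries}\label{sec:Fermions}

In this section $k$ has characteristic zero and all categories are fusion. We prove Theorem \ref{thm:D}. By \cite{JOY}, we may assume that $\cR$ is not Tannakian. Let $\Rep(G)\subset\cR$ be the maximal Tannakian subcategory, so that $n=2|G|$. By de-equivariantization \cite[\S4]{DGNO}, $\cB\simeq\cC^G$ for an action of $G$ on a slightly degenerate category $\cC$. Let $f$ be its transparent fermion, so that $\cR\simeq\langle f\rangle^G$.

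To gauge the symmetry, one must extend the action to a minimal extension of $\cC$ and then trivialize the anomaly. The successive obstructions are described in \cite{GV,BB,ABK}. We remove them by stacking copies of $\cC$ and condensing pairs of fermions.

\begin{fact}\label{fact:Sixteen}
The category $\cC$ has a minimal extension $\cM$ \cite{JR}. Up to equivalence compatible with the embeddings of $\cC$, there are sixteen minimal extensions, and they have distinct Witt classes \cite{LKW}, \cite[\S5.3]{DNO}.
\end{fact}

Precomposing $\cC\hookrightarrow\cM$ with a braided autoequivalence of $\cC$ gives a minimal extension with the same Witt class. So every braided autoequivalence of $\cC$ extends to $\cM$.

Let $P(\cM)$ be the group of isomorphism classes of pairs $(\alpha,t)$, where $\alpha\in\uAut(\cM)$ and $t:\alpha|_\cC\to\id_\cC$ is a monoidal isomorphism. Let $Q(\cM)$ be the group of monoidal automorphisms of $\id_\cM$ which are trivial on $\cC$. These groups measure the non-uniqueness of extensions, which is studied in \cite{ABK,LT}. We give a short proof of what we need.

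\begin{lem}\label{lem:PQ}
$|P(\cM)|\le2$, and $Q(\cM)\cong\mathbb Z/2$ is generated by the double braiding with $f$.
\end{lem}
\begin{proof}
Since $\cM$ is non-degenerate, every monoidal automorphism of $\id_\cM$ is the double braiding with a unique invertible object \cite[Prop.~7.3]{ENO}. The centralizer of $\cC$ is $\langle f\rangle$, which gives the second claim.

Let $L=\bigoplus_{x\in\mathrm{Irr}(\cM)}x\boxtimes x^*$ be the canonical connected \'etale algebra in $\cM\boxtimes\overline\cM$, and let $L_\cC$ be the subalgebra given by the terms with $x\in\cC$. Put $L_\alpha=(\alpha\boxtimes\id)(L)$. Morphisms $L_\alpha\to L_\gamma$ are the same as natural transformations $\alpha\to\gamma$. The multiplication of $L$ is a sum over dual bases of the spaces $\cM(x\otimes y\to z)$, so algebra maps correspond exactly to monoidal transformations.

A trivialization $t$ gives an algebra embedding $L_\cC\to L_\alpha$. This makes $L_\alpha$ a connected \'etale algebra of dimension $2$ in $\cN:=(\cM\boxtimes\overline\cM)^\loc_{L_\cC}$. By the previous paragraph, its isomorphism class determines the class of $(\alpha,t)$.

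The category $\cN$ is non-degenerate of dimension $4$. A connected \'etale algebra of dimension $2$ has the form $1\oplus b$, with $b$ invertible and $\beta_{b,b}=\id$, and $b$ determines it up to isomorphism. If there were three such objects $b$, then $\cN$ would be pointed with trivial quadratic form, and hence degenerate.
\end{proof}

For $m\ge1$, let $R_m$ be the image of $1$ under the right adjoint of the tensor product $\langle f\rangle^{\boxtimes m}\to\langle f\rangle$. It is a connected \'etale algebra of dimension $2^{m-1}$; for example, $R_2=1\oplus(f\boxtimes f)$. Define
\[
\cC_m:=(\cC^{\boxtimes m})_{R_m}\ \subset\ \cM_m:=(\cM^{\boxtimes m})^\loc_{R_m}.
\]
Then $\cC_m$ is slightly degenerate, and $\cM_m$ is a minimal extension of it by Fact \ref{fact:Condense}(2).

Let $\alpha$ be a braided autoequivalence of $\cC$, or one of $\cM$ preserving $\cC$. Its tensorator makes it commute with the tensor product functor above. This gives an algebra isomorphism $\alpha^{\boxtimes m}(R_m)\to R_m$, compatible with composition and with monoidal isomorphisms in $\alpha$. Applying $F_{R_m}$ yields monoidal functors $\alpha\mapsto\alpha_m$ which commute with restriction from $\cM$ to $\cC$. In particular $G$ acts on $\cC_m$, and
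\begin{equation}\label{eq:Power}
(\cC_m)^G\simeq\cB^{\boxtimes_\cR m}.
\end{equation}
Indeed, the right side is the category of modules in $\cB^{\boxtimes m}=(\cC^{\boxtimes m})^{G^m}$ over the algebra obtained from the right adjoint of $\cR^{\boxtimes m}\to\cR$. That functor factors through restriction to the diagonal $G\subset G^m$, so the algebra is induced from the $G$-equivariant algebra $R_m$. Its modules are therefore the $G$-equivariant $R_m$-modules.

\begin{lem}\label{lem:Double}
The homomorphisms $P(\cM)\to P(\cM_2)$ and $Q(\cM)\to Q(\cM_2)$ induced by $\alpha\mapsto\alpha_2$ are trivial.
\end{lem}
\begin{proof}
Given $(\alpha,t)$ and $(\gamma,s)$, the isomorphism $t\boxtimes s$ identifies $(\alpha\boxtimes\gamma)(R_2)$ with $R_2$. It also trivializes the induced autoequivalence of $\cM_2$ on $\cC_2$. We get a homomorphism $\tau:P(\cM)\times P(\cM)\to P(\cM_2)$, whose restriction to the diagonal is the first map in the statement.

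The flip of $\cM\boxtimes\cM$ preserves the algebra $R_2$ up to isomorphism, so it induces an autoequivalence of $\cM_2$ preserving $\cC_2$. Conjugation by this autoequivalence sends $\tau(x,1)$ to $\tau(1,x)$. By Lemma \ref{lem:PQ}, $P(\cM_2)$ has order at most two, and so it has no nontrivial automorphisms. Hence $\tau(x,x)=\tau(x,1)^2=1$.

The generator of $Q(\cM)$ maps to the double braiding with $f\boxtimes f$. This is trivial on a local $R_2$-module $M$, because the action $M\otimes(f\boxtimes f)\to M$ is invertible.
\end{proof}

\begin{prop}\label{prop:Lift}
The action of $G$ on $(\cC_2)_2$ extends to $(\cM_2)_2$. If $|G|$ is odd, the action on $\cC$ already extends to $\cM$.
\end{prop}
\begin{proof}
Choose $\alpha^g\in\uAut(\cM)$ together with monoidal isomorphisms $\alpha^g|_\cC\cong g$. The isomorphism $\mu_{g,h}$ trivializes $\alpha^g\alpha^h(\alpha^{gh})^{-1}$ on $\cC$. The resulting element of $P(\cM)$ is trivial exactly when $\mu_{g,h}$ extends to a monoidal isomorphism $\alpha^g\alpha^h\to\alpha^{gh}$. By Lemma \ref{lem:Double}, such extensions exist after we pass to $\cM_2$.

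Choose these extensions. For each triple of group elements, their failure to be associative is an element of $Q(\cM_2)$, since they are associative on $\cC_2$. By Lemma \ref{lem:Double} again, they become associative on $(\cM_2)_2$. This gives the required action.

For the second claim, the triples $(g,\alpha,\alpha|_\cC\cong g)$ form a categorical group. Its group of isomorphism classes is an extension of $G$ by $P(\cM)$, and its unit has automorphism group $Q(\cM)$. The obstructions to a monoidal section lie in $H^2(G,P(\cM))$ and $H^3(G,Q(\cM))$. Both groups vanish when $|G|$ is odd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Suppose first that the action on $\cC$ extends to an action $\rho$ on $\cM$, and that $m$ annihilates $H^4(G,k^\times)$. The category $\cM_m$ is a symmetric condensation of $\cM^{\boxtimes m}$. By Theorem \ref{thm:B} and \eqref{eq:Additive}, its anomaly is $o_4(\rho)^m=1$. So it has a $G$-crossed braided extension $\cF$. The category $\cF^G$ is non-degenerate \cite[\S4.4]{DGNO}, contains $(\cC_m)^G$, and has dimension
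\[
|G|^2\FP(\cM_m)=2|G|\cdot|G|\FP(\cC_m)=\FP(\cR)\FP((\cC_m)^G).
\]
By \eqref{eq:Power}, it is a minimal extension of $\cB^{\boxtimes_\cR m}$.

If $|G|$ is odd, Proposition \ref{prop:Lift} lets us apply this with $m=2|G|=n$.

If $|G|$ is even, we claim that $|G|/2$ annihilates $H^4(G,k^\times)\cong H^5(G,\mathbb Z)$. This group is annihilated by $|G|$, and its $2$-primary part embeds in $H^5(S,\mathbb Z)$ for a Sylow $2$-subgroup $S$. So it suffices to exclude an element $u\in H^5(S,\mathbb Z)$ of order $|S|$. Such an element is a unit in the Tate cohomology ring \cite[Ch.~VI, \S9]{Br}. As $u$ has odd degree, $2u^2=0$, and so $2=0$ in $\widehat H^0(S,\mathbb Z)=\mathbb Z/|S|$. Then $S\cong\mathbb Z/2$, contradicting $H^5(\mathbb Z/2,\mathbb Z)=0$.

By Proposition \ref{prop:Lift}, we may now apply the first paragraph to $\cB^{\boxtimes_\cR4}\simeq((\cC_2)_2)^G$ with $m=|G|/2$. Since $4m=n$, this gives a minimal extension of $\cB^{\boxtimes_\cR n}$.
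\end{proof}

\end{document}
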